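\documentclass[12pt]{elsarticle}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\begin{frontmatter}
\title{On character sums and dense subgraphs of generalised Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be subsets of $\F_Q$ of size about $\sqrt Q$, the size at which Vinogradov's bound for $\sum_{a\in A,\,b\in B}\psi(a-b)$ becomes trivial. We prove that this sum has cancellation for all but a bounded number of multiplicative characters $\psi$, unless $Q$ is a square and one Baer subline contains a positive proportion of both sets. This holds in every finite field and with arbitrary weights. We deduce a stability theorem for $\GP(q^2,m)$, where $m\mid(q+1)$, which applies far from the extremal case: if a set of at most $m^cq$ vertices induces average degree $d$, then at least $d-6m^{-c}q$ of its vertices lie in one canonical clique. Here $c>0$ is absolute. We also describe eigenfunctions of small support, and show that a bounded number of products of $A-A$ covers $\F_Q$ whenever $|A|>\sqrt Q$.
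\end{abstract}

\begin{keyword}
generalised Paley graph; character sum; Baer subline; middle convolution; eigenfunction; stability
\MSC[2020] 11T24\sep 05C25\sep 11B30\sep 05E30
\end{keyword}
\end{frontmatter}

\section{Introduction}

In this paper $Q$ is a prime power, and we write $Q=q^2$ when $Q$ is a square. Every multiplicative character of $\F_Q$, including the trivial one, takes the value $0$ at $0$. All implied constants are absolute.

Suppose that $m>1$ divides $Q-1$ and that $-1$ is an $m$-th power in $\F_Q$. The \emph{generalised Paley graph} $\GP(Q,m)$ joins two elements of $\F_Q$ when their difference is a non-zero $m$-th power. Its cliques have at most $\sqrt Q$ vertices. For $Q=q^2$ and $m\mid(q+1)$, this size is reached by the lines $a+b\F_q$ with $b\in(\F_Q^*)^m$, called the \emph{canonical cliques}. Blokhuis and Sziklai proved the following theorem of Erd\H{o}s-Ko-Rado type.

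\begin{lemma}[\cite{B84,S99}]\label{BS}
If $q$ is odd and $m\mid(q+1)$, then every clique of size $q$ in $\GP(q^2,m)$ is canonical.
\end{lemma}

Stability versions of Lemma~\ref{BS} were obtained by Sziklai \cite{S99} and by Goryainov, Shalaginov and Yip \cite{GSY}, whose paper is our starting point. They show that a large clique lies in a canonical one. One would like to know whether the subfield also accounts for every set of about $q$ vertices in which, say, one per cent of the pairs are adjacent, when this is far above the density $1/m$ of the graph. In a field of non-square order there should be no such set. These are questions about character sums, at exactly the point where the following classical estimate of Vinogradov stops being useful.

\begin{lemma}\label{Vin}
If $\psi$ is a non-trivial multiplicative character, then the matrix $(\psi(a-b))_{a,b\in\F_Q}$ has operator norm $\sqrt Q$. In particular, for $A,B\subset\F_Q$, the sum $S_\psi(A,B)=\sum_{a\in A,\,b\in B}\psi(a-b)$ satisfies $|S_\psi(A,B)|\le\sqrt{Q|A||B|}$.
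\end{lemma}

For a prime $p$, Karatsuba \cite{Kar} obtained cancellation in $S_\psi(A,B)$ when $|A|>p^{1/2+\varepsilon}$ and $|B|>p^{\varepsilon}$. To do so for arbitrary sets of size $\sqrt p$ is a well-known open problem and the first unknown case of the Paley graph conjecture. Chang \cite{Ch08} passed this threshold when one set has small doubling. The polynomial method excludes the extreme case $|S_\psi(A,B)|=|A||B|$: after the work of Hanson and Petridis \cite{HP21}, Cochrane \cite{Co26} recently did so for $|A|,|B|\ge10p^{2/5}$.

It is natural to ask how many characters can fail to give cancellation for a given pair of sets of size $\sqrt Q$. Orthogonality leaves $O(\sqrt Q)$ possible exceptions. Over prime fields, incidence geometry does better. The bound for collinear triples in \cite{AMRS} leaves $O(p^{1/4})$ exceptions, and an incidence bound of full Szemer\'edi-Trotter strength leaves boundedly many for unweighted sums, as one sees by counting the directions from $A\times A$ to $B\times B$. Such incidence bounds fail in fields of square order, where $A=B=\F_q$ has $q+1$ exceptional characters.

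Our main result, Theorem~\ref{main}, shows that in every finite field the projective images of this example are the only obstruction. If $K\ge2$ and $|A|,|B|\le K\sqrt Q$, then all but $K^{O(1)}$ characters $\psi$ satisfy
$$
\bigg|\sum_{a\in A,\,b\in B}\alpha_a\beta_b\,\psi(a-b)\bigg|\le\bigg(\frac{\sqrt Q}{K}+\max_L\sqrt{|A\cap L||B\cap L|}\bigg)\|\alpha\|_2\|\beta\|_2
$$
for all complex weights $\alpha,\beta$. Here $L$ runs over the Baer sublines, and the second term is absent if $Q$ is not a square. The number of exceptions does not depend on $Q$. Theorem~\ref{dense} then answers both questions above for all sufficiently large $m$, and Theorem~\ref{products} gives a sharp threshold for products of differences.

We stress that the theorem does not identify the exceptional characters. The problem for one prescribed character, and in particular for the Paley graph itself, remains open. We have not computed the absolute constants.

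The proof moves three points of $A\cup B$ to $0,1,\infty$. Every choice of the three points gives a vector on which one fixed operator is large. Katz's middle convolution shows that this operator has little room for such vectors, so many of them overlap, and growth in $\PGL(2,Q)$ turns the overlaps into a subfield. Playing a multiplicity against a trace bound is an idea of Sarnak and Xue \cite{SX}, which Bourgain and Gamburd \cite{BG} combined with growth in groups. Products of operators like ours occur in Kunisky's work on localisations of Paley graphs \cite{Ku}, and Rudnev \cite{Ru} used projectively equivalent five-point configurations to count cross-ratios.

Section~\ref{prelim} collects the results that we quote. We bound the operator in Section~\ref{walk} and find the subfield in Section~\ref{sym}. Theorem~\ref{main} is proved in Section~\ref{sums}, and its applications are given in Section~\ref{apps}.

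\section{Preliminaries}\label{prelim}

We give $\mathbb{C}^{\F_Q}$ its standard inner product, and $\|\cdot\|$ denotes the Euclidean norm or the operator norm. For $A,B\subset\F_Q$, put $M_\psi(A,B)=(\psi(a-b))_{a\in A,\,b\in B}$. Matrices are extended by zeroes when they are added.

\subsection{Character sums over Baer sublines}

The group $\PGL(2,Q)$ acts sharply $3$-transitively on $\PG(1,Q)=\F_Q\cup\{\infty\}$. If $Q=q^2$, the images of $\F_q\cup\{\infty\}$ are the \emph{Baer sublines}. Those through $\infty$ are the lines of the affine plane $\F_{q^2}$, and the others are its \emph{circles}. Distinct Baer sublines share at most two points. If $Q$ is not a square, there are no Baer sublines.

\begin{lemma}[{\cite{K89}}]\label{Katz89}
Let $\psi$ be a non-trivial multiplicative character of $\F_{q^2}$, and let $w,w'\in\F_{q^2}\setminus\F_q$ with $w'\notin\{w,w^q\}$. Then
$\big|\sum_{z\in\F_q}\psi(z-w)\overline{\psi(z-w')}\big|\le3\sqrt q$.
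\end{lemma}

\begin{corollary}\label{off}
Let $L$ be a Baer subline and let $A,B\subset\F_{q^2}$ with $A\subset L$ and $B\cap L=\emptyset$. If $\psi$ is non-trivial, then $\|M_\psi(A,B)\|^2\le2q+4|B|\sqrt q$.
\end{corollary}
\begin{proof}
Write $L=g(\F_q\cup\{\infty\})$ with $g(z)=(\alpha z+\beta)/(\gamma z+\delta)$. The row $g(\infty)$, if present, adds at most $|B|$ to the squared norm. Since
$$
g(z)-g(w)=\frac{(\alpha\delta-\beta\gamma)(z-w)}{(\gamma z+\delta)(\gamma w+\delta)},
$$
the other rows form a submatrix of $(\psi(z-w))_{z\in\F_q,\,w\in g^{-1}B}$, up to row and column factors of modulus one. By Lemma~\ref{Katz89}, the Gram matrix of the columns of the latter matrix has absolute row sums at most $2q+3|B|\sqrt q$.
\end{proof}

\subsection{Middle convolution}

Let $Z\subset\F_Q$ and $U=\mathbb{A}^1\setminus Z$. A \emph{sheaf} on $U$ will mean a lisse $\overline{\mathbb{Q}}_\ell$-sheaf, where $\ell\nmid Q$, which is geometrically irreducible and tame at every point of $Z\cup\{\infty\}$. We fix an identification of $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$. We write $t_\cF$ for the trace function of $\cF$, $I_s$ for the inertia group at $s$, and
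$$
d_s(\cF)=\operatorname{rank}\cF-\dim\cF^{I_s}
$$
for the \emph{drop} at $s$. The Kummer sheaf with trace function $z\mapsto\chi(x-z)$ is denoted by $\cL_{\chi(x-z)}$.

\begin{lemma}[{\cite[Sections 2.8, 2.9 and 3.3]{K96}, \cite[Th\'eor\`eme 3.2.3]{D80}}]\label{MC}
Let $\cF$ be a sheaf on $U$, pure of weight $0$ and ramified at two or more points of $Z$. Let $\chi$ be a non-trivial multiplicative character. There is a sheaf $\mathrm{MC}_\chi(\cF)$ on $U$, pure of weight $1$, with the following properties.\\
{\rm (1)} Its stalk at $x\in U(\F_Q)$ is $H^1\big(\mathbb{P}^1_{\overline{\F}_Q},j_*(\cF\otimes\cL_{\chi(x-z)})\big)$, where $j$ is the inclusion of $U\setminus\{x\}$ in $\mathbb{P}^1$.\\
{\rm (2)} It has the same drop as $\cF$ at every point of $Z$.\\
{\rm (3)} Its rank is $\sum_{s\in Z}d_s(\cF)-\dim(\cF\otimes\cL_{\chi(z)})^{I_\infty}$.
\end{lemma}

We need two more facts. The geometric tame fundamental group of $U$ is topologically generated by suitable inertia groups, one for each point of $Z$. Hence a geometrically non-constant sheaf satisfies
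\begin{equation}\label{drops}
\operatorname{rank}\cF\le\sum_{s\in Z}d_s(\cF).
\end{equation}
Also, distinct characters $\rho$ of $\F_Q^*$ define distinct characters of the tame inertia group at any $s\in Z\cup\{\infty\}$, and the corresponding eigenspaces are independent. Therefore
\begin{equation}\label{nine}
\dim(\cF\otimes\rho)^{I_s}>\tfrac1{10}\operatorname{rank}\cF\quad\text{for at most nine characters }\rho.
\end{equation}

\subsection{Subgroups and approximate subgroups of $\PGL(2,Q)$}

\begin{lemma}[Dickson \cite{Di}]\label{Dickson}
A subgroup of $\PGL(2,Q)$ of order greater than $60$ has a cyclic subgroup of index at most $2$, or fixes a point of $\PG(1,Q)$, or is conjugate to $\PSL(2,r)$ or $\PGL(2,r)$ for a subfield $\F_r$ of $\F_Q$.
\end{lemma}

The next lemma combines a theorem of Tao with a theorem of Eberhard, Murphy, Pyber and Szab\'o.

\begin{lemma}\label{growth}
Let $K\ge2$ and let $S=S^{-1}\subset\PGL(2,Q)$ be non-empty. Suppose that $h_1^{-1}h_2=h_3^{-1}h_4$ has at least $|S|^3/K$ solutions in $S$. Then there are subgroups $\Gamma_0\trianglelefteq\Gamma$ of $\PGL(2,Q)$ with $\Gamma/\Gamma_0$ nilpotent, and a set $R\subset S$ inside one left coset of $\Gamma$, such that
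$$
|R|\ge K^{-O(1)}|S|,\qquad|R\Gamma_0|\le K^{O(1)}|R|.
$$
\end{lemma}
\begin{proof}
By \cite[Theorem 5.4]{T08}, there are a $K^{O(1)}$-approximate group $\Lambda$ and an element $g$ with $|\Lambda|\le K^{O(1)}|S|$ and $|S\cap g\Lambda|\ge K^{-O(1)}|S|$. In particular, $\Lambda$ is symmetric and $|\Lambda^j|\le K^{O(j)}|\Lambda|$. The main theorem of \cite{EMPS} states that a finite symmetric set $\Lambda$ in a linear group of bounded degree, with $|\Lambda^3|\le K'|\Lambda|$, is covered by $K'^{O(1)}$ cosets of a subgroup $\Gamma\trianglelefteq\langle\Lambda\rangle$ which has a normal subgroup $\Gamma_0\subset\Lambda^{O(1)}$ with nilpotent quotient. This applies because $\PGL(2,Q)$ embeds in $\mathrm{GL}(4,Q)$. Let $R$ be the largest intersection of $S\cap g\Lambda$ with a left coset of $\Gamma$, and note that $R\Gamma_0\subset g\Lambda^{O(1)}$.
\end{proof}

\section{Iterated convolutions of multiplicative characters}\label{walk}

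Let $\Psi$ be a non-empty set of non-trivial multiplicative characters, and put $F=|\Psi|^{-1}\sum_{\psi\in\Psi}\psi$. In this section we study the positive semidefinite operator $H=T^*T$ on $\mathbb{C}^{\F_Q}$, where
\begin{equation}\label{defT}
Tf(u)=\frac1{\sqrt Q}\sum_{x\ne0}F\Big(\frac{x-u}{x}\Big)\overline{F\Big(\frac{x-1}{x}\Big)}f(x).
\end{equation}
For characters $\chi,\rho,\sigma$ with $\chi$ non-trivial, define
$$
C_\chi f(x)=\frac1{\sqrt Q}\sum_z\chi(x-z)f(z),\qquad D_{\rho,\sigma}f(x)=\rho(x)\sigma(x-1)f(x).
$$
Both operators have norm at most $1$, the first by Lemma~\ref{Vin}. Expanding $F$ shows that $H$ is the average of the \emph{blocks}
\begin{equation}\label{block}
\pm\,D_{\psi_2\overline{\psi}_4,\,\psi_4}\;C_{\overline{\psi}_2}\,C_{\psi_1}\;D_{\overline{\psi}_1\psi_3,\,\overline{\psi}_3}
\end{equation}
over all $(\psi_1,\psi_2,\psi_3,\psi_4)\in\Psi^4$.

\subsection{The effect of one operator}

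Fix $y\in\F_Q\setminus\{0,1\}$ and let $U=\mathbb{A}^1\setminus\{0,1,y\}$. A \emph{state} is either the symbol $\delta$, or a sheaf $\cF$ on $U$ which is pure of weight $0$ and has $d_y(\cF)=1$. Each state has a \emph{size} and a \emph{vector}. The state $\delta$ has size $1$, and $v_\delta$ is the characteristic function $\delta_y$ of $\{y\}$. A sheaf $\cF$ has size $1+\operatorname{rank}\cF$, and $v_\cF$ equals $t_\cF/\sqrt Q$ on $U(\F_Q)$ and vanishes at $0,1,y$.

Tensoring a sheaf with $\cL_{\rho(z)}\otimes\cL_{\sigma(z-1)}$ gives a state of the same size with vector $D_{\rho,\sigma}v_\cF$. On $\delta_y$, the operator $D_{\rho,\sigma}$ acts by a scalar of modulus one. The convolutions act on states up to a small error.

\begin{lemma}\label{step}
Let $\cF$ be a state of size $s$ and let $\chi$ be non-trivial. There are a state $\cF'$ of size between $s/2$ and $2s$ and a scalar $\zeta$ of modulus one such that
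$$
\|C_\chi v_\cF-\zeta v_{\cF'}\|\le6s/\sqrt Q.
$$
If $\cF$ is a sheaf ramified at $0$ or at $1$, then $\cF'$ is geometrically isomorphic to $\mathrm{MC}_\chi(\cF)$.
\end{lemma}
\begin{proof}
If $\cF=\delta$, take $\cF'=\cL_{\chi(z-y)}$. The two vectors differ only at $0$ and $1$, by $1/\sqrt Q$ in absolute value.

Suppose that $\cF$ is a sheaf unramified at $0$ and $1$. Then it has rank one, and $t_\cF(z)=\zeta_0\rho(z-y)$ with $\rho$ non-trivial and $|\zeta_0|=1$. The complete sum $\sum_z\chi(x-z)\rho(z-y)$ equals $J(\chi,\rho)\,(\chi\rho)(x-y)$ if $\chi\rho$ is non-trivial, where the Jacobi sum has modulus $\sqrt Q$. Otherwise it equals $\chi(-1)(Q\delta_y(x)-1)$. Take $\cF'=\cL_{(\chi\rho)(z-y)}$ or $\cF'=\delta$, respectively. Allowing for the omitted points $0$ and $1$, the error is at most $4/\sqrt Q$.

Finally, let $\cF$ have rank $r$ and be ramified at $0$ or $1$. Let $\cF'$ be the constant twist of $\mathrm{MC}_\chi(\cF)$ which divides the trace function by $\sqrt Q$. It is a state by Lemma~\ref{MC}; call its rank $r'$. The two sheaves have the same drops, so \eqref{drops} gives $r'\le2r+1$ and $r\le2r'+1$. This is the assertion about sizes.

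For $x\in U(\F_Q)$, the sheaf $\cF\otimes\cL_{\chi(x-z)}$ on $U\setminus\{x\}$ has non-trivial scalar monodromy at $x$. Its only non-zero compactly supported cohomology group is therefore $H^1_c$. This group maps onto the stalk in Lemma~\ref{MC}(1), and the kernel is the sum of the inertia invariants at $0,1,y,\infty$. The kernel has dimension at most $4r$ and weights at most $0$ \cite[Lemme 1.8.1]{D80}. The trace formula gives
$$
|C_\chi v_\cF(x)+v_{\cF'}(x)|\le4r/Q.
$$
For $x\in\{0,1,y\}$, the sheaf $\cF\otimes\cL_{\chi(x-z)}$ on $U$ is geometrically non-constant, because $\cF$ is ramified at two of these three points. Its Euler characteristic is $-2r$, so Deligne's bound \cite{D80} gives $|C_\chi v_\cF(x)|\le2r/\sqrt Q$. With $\zeta=-1$, the squared error is at most $(16r^2+12r^2)/Q$.
\end{proof}

\subsection{The diagonal entries of $H^k$}

The key point is that a random block almost always increases the size of a state by a fixed factor, whatever the set $\Psi$ is.

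\begin{proposition}\label{return}
For $y\in\F_Q\setminus\{0,1\}$ and $k\ge1$, we have
$$
\langle H^k\delta_y,\delta_y\rangle\le\Big(\frac{432}{|\Psi|}\Big)^{k/4}+\frac{6\cdot4^k}{\sqrt Q}.
$$
\end{proposition}
\begin{proof}
Since $\|H\|\le1$, we may assume that $|\Psi|>432$. Apply $k$ independent random blocks \eqref{block} to $\delta_y$, and follow the corresponding states, starting from $\delta$ and using the choices made in Lemma~\ref{step}. After $j$ convolutions the size is at most $2^j$. All the operators have norm at most $1$, so the errors add up to at most
$$
\sum_{j=0}^{2k-1}\frac{6\cdot2^j}{\sqrt Q}\le\frac{6\cdot4^k}{\sqrt Q}.
$$
The vector of a sheaf vanishes at $y$. It remains to show that the last state is $\delta$ with probability at most $(432/|\Psi|)^{k/4}$.

Call a block \emph{bad} if it multiplies the current size by less than $8/5$. We claim that, given the current state, this has probability at most $27/|\Psi|$. If the state is $\delta$, then the new size is $2$ unless $\psi_1=\psi_2$. Suppose that the state is a sheaf of rank $r$. We use \eqref{nine} three times.
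\begin{itemize}
\item For all but nine choices of $\psi_3$, the drop at $1$ after the first twist is at least $0.9r$.
\item Given $\psi_3$, for all but nine choices of $\psi_1$, the drop at $0$ after this twist is at least $0.9r$. When both drops are this large, both convolutions are given by Lemma~\ref{MC} and preserve the drops. The first yields a sheaf $\cF'$ of rank at most $2r+1$.
\item Given such $\psi_3$ and $\psi_1$, for all but nine choices of $\psi_2$, we have $\dim(\cF'\otimes\cL_{\overline{\psi}_2(z)})^{I_\infty}\le(2r+1)/10$.
\end{itemize}
Outside these choices, Lemma~\ref{MC}(3) shows that the new size is at least
$$
1+(1.8r+1)-\frac{2r+1}{10}>\frac85(r+1).
$$
This proves the claim.

Every block multiplies the size by at least $1/4$. As $(8/5)^3>4$, the last state can be $\delta$ only if more than $k/4$ blocks are bad. The probability of this is at most $2^k(27/|\Psi|)^{k/4}=(432/|\Psi|)^{k/4}$.
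\end{proof}

\section{Subsets of $\PG(1,Q)$ with many approximate symmetries}\label{sym}

For a non-empty set $X\subset\PG(1,Q)$ and $\alpha>0$, put
$$
\operatorname{Sym}_\alpha(X)=\{h\in\PGL(2,Q):|hX\cap X|\ge\alpha|X|\}.
$$
This set is closed under inversion. We first bound its intersection with a coset.

\begin{lemma}\label{coset}
Let $\Gamma\le\PGL(2,Q)$ and $Y\subset\PG(1,Q)$. Suppose that $|X\cap Y|\le\alpha|X|/2$ and that every point outside $Y$ has a stabiliser of order at most $e$ in $\Gamma$. Then each left coset of $\Gamma$ contains at most $2e|X|/\alpha$ elements of $\operatorname{Sym}_\alpha(X)$.
\end{lemma}
\begin{proof}
Each such element maps at least $\alpha|X|/2$ points of $X\setminus Y$ into $X$. For each pair $(x,x')\in(X\setminus Y)\times X$, at most $e$ elements of the coset map $x$ to $x'$.
\end{proof}

The first step of the next proof is the standard iteration of symmetry sets; see \cite{Mu}.

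\begin{proposition}\label{rich}
There is an absolute constant $\varepsilon>0$ with the following property. Let $Q>1/\varepsilon$ and $X\subset\PG(1,Q)$ with $|X|\le Q^{1/2+\varepsilon}$. Suppose that $|hX\cap X|\ge Q^{1/2-\varepsilon}$ for at least $Q^{1-\varepsilon}$ elements $h\in\PGL(2,Q)$. Then $Q$ is a square and some Baer subline contains at least $Q^{0.45}$ points of $X$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\varepsilon\to0$. Put $N=\sqrt Q$, so that $|X|=N^{1+o(1)}$. For some $\alpha_0=N^{-o(1)}$ we have $|\operatorname{Sym}_{\alpha_0}(X)|\ge N^{2-o(1)}$. Define $\alpha_{i+1}=\alpha_i^2/2$ and $S_i=\operatorname{Sym}_{\alpha_i}(X)$, and let $k\to\infty$ so slowly that $\alpha_k=N^{-o(1)}$. The sets $S_i$ increase and have at most $N^6$ elements. Hence $|S_{i+1}|\le N^{6/k}|S_i|$ for some $i<k$. Put $S=S_i$.

By the Cauchy-Schwarz inequality,
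$$
\sum_{h,h'\in S}|hX\cap h'X\cap X|\ge\alpha_i^2|S|^2|X|.
$$
Thus $h^{-1}h'\in S_{i+1}$ for at least $\alpha_i^2|S|^2/2$ pairs. A second application of the inequality shows that $h_1^{-1}h_2=h_3^{-1}h_4$ has at least $N^{-o(1)}|S|^3$ solutions in $S$. Lemma~\ref{growth} now gives $\Gamma_0\trianglelefteq\Gamma$ and $R\subset S$ with
\begin{equation}\label{R}
|R|\ge N^{2-o(1)},\qquad|R\Gamma_0|\le N^{o(1)}|R|.
\end{equation}
If $Y$ is a Baer subline, or if $|Y|\le N^{0.9}$, then $|X\cap Y|\le N^{0.9}\le\alpha_i|X|/2$. For such $Y$, Lemma~\ref{coset} applies and gives the bound $eN^{1+o(1)}$. We go through the cases of Lemma~\ref{Dickson}, changing the coordinate on $\PG(1,Q)$ when convenient.

\emph{Case 1: $\Gamma$ has a cyclic subgroup of index at most $2$.} The non-identity elements of this subgroup have the same set $Y$ of at most two fixed points. We may take $e=2$, so $|R|\le N^{1+o(1)}$, contrary to \eqref{R}.

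\emph{Case 2: $\Gamma$ fixes $\infty$.} Its elements have the form $z\mapsto\lambda z+w$. Let $W$ be its group of translations, viewed as an additive subgroup of $\F_Q$. If $W=0$, then $\Gamma$ is cyclic and Case 1 applies. If $W=\Gamma$, we get the same contradiction with $Y=\{\infty\}$ and $e=1$. So assume that neither holds.

Then $W$ is a non-zero vector space over the field $\F_r$ generated by the multipliers $\lambda$, and $[\Gamma,W]=W$. Since $\Gamma/\Gamma_0$ is nilpotent, $W\le\Gamma_0$. By \eqref{R}, some left coset of $W$ contains at least $N^{-o(1)}|W|$ elements of $R$. Lemma~\ref{coset}, applied to $W$, gives $|W|\le N^{1+o(1)}$. On the other hand, $r\le|W|$ and $r|W|\ge|\Gamma|\ge N^{2-o(1)}$. Hence $r=N^{1+o(1)}$. As $\F_r$ is a subfield of $\F_Q$, this forces $r=|W|=\sqrt Q$.

Choose an element of $\Gamma$ whose multiplier generates the group of multipliers, and let $z_0\in\F_Q$ be its fixed point. All fixed points of non-identity elements of $\Gamma$ lie in the Baer subline $Y=(z_0+W)\cup\{\infty\}$. Taking $e=1$, we again get $|R|\le N^{1+o(1)}$.

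\emph{Case 3: $\Gamma$ is $\PSL(2,r)$ or $\PGL(2,r)$.} Here $\Gamma_0$ contains the perfect group $\PSL(2,r)$, so \eqref{R} gives $|R|\ge r^3N^{-o(1)}$. If $r=Q$, then $Y=\emptyset$ and $e=r^2$ give $Q\le N^{1+o(1)}$, which is false. If $r<Q$, then $Y=\PG(1,r)$ is a Baer subline or has at most $N^{2/3}+1$ points, and we may take $e=r+1$. It follows that $r\le N^{1/2+o(1)}$ and $|R|\le r^3\le N^{3/2+o(1)}$, contrary to \eqref{R}.
\end{proof}

\section{Character sums at the square-root threshold}\label{sums}

\subsection{Sets that avoid Baer sublines}

\begin{proposition}\label{generic}
There is an absolute constant $C_1$ with the following property. Let $K\ge2$ and $A,B\subset\F_Q$ with $|A|,|B|\le K\sqrt Q$. Suppose that every Baer subline contains fewer than $Q^{0.45}$ points of $A$. Then $\|M_\psi(A,B)\|>\sqrt Q/K$ for at most $K^{C_1}$ multiplicative characters $\psi$.
\end{proposition}
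\begin{proof}
Let $C_1$ be large and put $\gamma=1/C_1$. The implied constants below do not depend on $C_1$. Suppose that the conclusion fails, and let $\Psi$ be the set of non-trivial characters with $\|M_\psi(A,B)\|>\sqrt Q/K$. Then $|\Psi|\ge K^{C_1}-1$ and $2\le K\le Q^\gamma$. In particular, $Q$ is large. Since $\|M_\psi(A,B)\|^2\le|A||B|$, we also have
$$
|A||B|\ge Q/K^2,\qquad|A|,|B|\ge\sqrt Q/K^3.
$$
Define $F$, $T$ and $H$ from $\Psi$ as in Section~\ref{walk}.

\emph{Step 1: $H$ is large on projective images of $A$.} For $x,a\in A$ and $u,b\in B$, put
$$
\Phi(x,a;u,b)=\frac1{|\Psi|}\sum_{\psi\in\Psi}\psi(x-u)\psi(a-b)\overline{\psi(x-b)\psi(a-u)}.
$$
Summing the term for $\psi$ over $x,a,u,b$ gives the sum of the fourth powers of the singular values of $M_\psi(A,B)$. Hence the average of $\Phi$ is at least $K^{-8}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{five}
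\E_{x,a\in A}\;\E_{u,b,b'\in B}\;\Phi(x,a;u,b)\overline{\Phi(x,a;b',b)}\ge K^{-16}.
\end{equation}
The quintuples with a repeated entry form a proportion at most $10K^3/\sqrt Q\le K^{-16}/2$.

Let $\cT$ be the set of triples $t=(a,b,b')\in A\times B\times B$ with distinct entries, so that $\frac12|A||B|^2\le|\cT|\le|A||B|^2$. The element
$$
g_t(z)=\frac{(z-b)(b'-a)}{(z-a)(b'-b)}
$$
of $\PGL(2,Q)$ sends $a,b,b'$ to $\infty,0,1$. Put $A_t=g_tA\setminus\{0,1,\infty\}$ and $B_t=g_tB\setminus\{0,1,\infty\}$. For $x,u\notin\{a,b\}$, we have
$$
\frac{g_t(x)-g_t(u)}{g_t(x)}=\frac{(x-u)(a-b)}{(x-b)(a-u)}.
$$
Comparing with \eqref{defT}, we see that the terms of \eqref{five} with distinct entries add up to $\sqrt Q\sum_{t\in\cT}\langle T1_{A_t},1_{B_t}\rangle$. Therefore
$$
\E_{t\in\cT}\|T1_{A_t}\|\ge\tfrac12K^{-16}|A|\sqrt{|B|/Q},
$$
and squaring gives $\E_t\langle H1_{A_t},1_{A_t}\rangle\ge K^{-36}|A|$. The operator $H$ is positive semidefinite and $\|1_{A_t}\|^2\le|A|$. So the spectral theorem and Jensen's inequality yield, for every integer $k\ge1$,
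\begin{equation}\label{lower}
\E_{t\in\cT}\langle H^k1_{A_t},1_{A_t}\rangle\ge K^{-36k}|A|.
\end{equation}

\emph{Step 2: the columns of $H^k$ are short.} Take $k=\lceil4\gamma\log Q/\log K\rceil$, so that $Q^{4\gamma}\le K^k\le Q^{5\gamma}$. Since $432/|\Psi|\le K^{-C_1/4}$, we have $(432/|\Psi|)^{k/2}\le Q^{-1/2}$. For $y\ne0,1$, Proposition~\ref{return} gives
\begin{equation}\label{upper}
\|H^k\delta_y\|^2=\langle H^{2k}\delta_y,\delta_y\rangle\le7\cdot16^kQ^{-1/2}\le Q^{-1/2+O(\gamma)}.
\end{equation}

\emph{Step 3: many of the images overlap.} Put $\cT_y=\{t\in\cT:y\in A_t\}$, and let $f_y$ be the average of $1_{A_t}$ over $t\in\cT_y$ when this set is non-empty. Then
$$
\sum_{t\in\cT}\langle H^k1_{A_t},1_{A_t}\rangle=\sum_y|\cT_y|\,\langle H^k\delta_y,f_y\rangle.
$$
By \eqref{lower} and \eqref{upper},
$$
\sum_y|\cT_y|\,\|f_y\|\ge Q^{1/4-O(\gamma)}|A||\cT|.
$$
We also have $\sum_y|\cT_y|\le|A||\cT|$ and $\|f_y\|\le\sqrt{|A|}\le Q^{1/4+\gamma}$. Hence the points $y$ with $\|f_y\|\ge Q^{1/4-O(\gamma)}$ satisfy
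$$
\sum|\cT_y|\ge Q^{-O(\gamma)}|A||\cT|\ge Q^{2-O(\gamma)}.
$$
There are at most $Q$ such points, so one of them has $|\cT_y|\ge Q^{1-O(\gamma)}$.

Now $\|f_y\|^2$ is the average of $|A_t\cap A_{t'}|$ over $t,t'\in\cT_y$, and each of these intersections has at most $Q^{1/2+\gamma}$ elements. So there is $t'\in\cT_y$ such that $|A_t\cap A_{t'}|\ge Q^{1/2-O(\gamma)}$ for at least $Q^{1-O(\gamma)}$ triples $t$. The corresponding elements $h=g_{t'}^{-1}g_t$ are distinct and satisfy $|hA\cap A|\ge Q^{1/2-O(\gamma)}$. For sufficiently large $C_1$, this contradicts Proposition~\ref{rich}.
\end{proof}

\subsection{Arbitrary sets}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $Q$ be a prime power, let $K\ge2$, and let $A,B\subset\F_Q$ with $|A|,|B|\le K\sqrt Q$. Then there are distinct Baer sublines $L_1,\ldots,L_s$ and pairwise disjoint sets $P_i\subset L_i$ such that
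$$
\bigg\|M_\psi(A,B)-\sum_{i=1}^sM_\psi(A\cap P_i,B\cap P_i)\bigg\|\le\frac{\sqrt Q}{K}
$$
for all but at most $K^C$ multiplicative characters $\psi$. Here $s=0$ if $Q$ is not a square.
\end{theorem}
\begin{proof}
Take $C\ge2C_1+1$ large. We may assume that $K^C<Q$. By Proposition~\ref{generic}, we may also assume that $Q=q^2$.

As long as possible, choose a Baer subline $L_i$ such that $P_i=L_i\setminus(L_1\cup\cdots\cup L_{i-1})$ contains at least $q^{0.9}$ points of $A$. This stops after $s\le Kq^{0.1}$ steps. Put $A_i=A\cap P_i$, and let $A_0$ be the rest of $A$. The matrix to be estimated is
$$
M_\psi(A_0,B)+\sum_{i=1}^sM_\psi(A_i,B\setminus P_i).
$$
By Proposition~\ref{generic} with $2K$ in place of $K$, the first term has norm at most $q/(2K)$ for all but $K^{2C_1}$ characters.

Let $\psi$ be non-trivial. Since $|L_i\setminus P_i|\le2s$, Corollary~\ref{off} gives
$$
\|M_\psi(A_i,B\setminus P_i)\|^2\le2q+4Kq^{3/2}+2s(q+1)\le10Kq^{3/2}.
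$$
These $s$ matrices have disjoint sets of rows, so their sum has squared norm at most $10K^2q^{1.6}$. This is at most $q^2/(4K^2)$ when $C$ is large.
\end{proof}

The sum over $i$ in Theorem~\ref{main} is block diagonal, so its norm is at most $\max_L\sqrt{|A\cap L||B\cap L|}$. This gives the inequality in the introduction. For unweighted sums, no upper bound on the sizes is needed.

\begin{corollary}\label{unweighted}
Let $K\ge2$ and $A,B\subset\F_Q$ with $|A|,|B|\ge\sqrt Q/K$. For all but at most $K^{3C}$ multiplicative characters $\psi$,
$$
\frac{|S_\psi(A,B)|}{|A||B|}\le\frac1K+\max_L\sqrt{\frac{|A\cap L|}{|A|}\cdot\frac{|B\cap L|}{|B|}},
$$
where the maximum is over all Baer sublines and is $0$ if there are none.
\end{corollary}
\begin{proof}
If $|A||B|\ge K^2Q$, use Lemma~\ref{Vin}. Otherwise $|A|,|B|\le K^3\sqrt Q$, and we apply Theorem~\ref{main} with $K^3$ in place of $K$.
\end{proof}

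For example, let $Q$ be a non-square and take $K=Q^\eta$. Then arbitrary sets of size at least $Q^{1/2-\eta}$ admit the power saving $Q^{-\eta}$ for all but $Q^{3C\eta}$ characters.

\section{Dense subgraphs, eigenfunctions and products of differences}\label{apps}

Put $c=1/(C+2)$, where $C$ is the constant of Theorem~\ref{main}.

\subsection{Dense subgraphs of $\GP(Q,m)$}

Let $G(A,B)$ be the $A\times B$ submatrix of the adjacency matrix of $\GP(Q,m)$, and let $J(A,B)$ be the all-ones matrix of the same shape.

\begin{theorem}\label{dense}
Let $A,B$ be sets of at most $m^c\sqrt Q$ vertices of $\GP(Q,m)$.\\
{\rm (1)} If $Q$ is not a square, then $\|G(A,B)\|\le4m^{-c}\sqrt Q$. In particular, $A$ induces a subgraph of average degree at most $4m^{-c}\sqrt Q$.\\
{\rm (2)} If $Q=q^2$ and $m\mid(q+1)$, then there are distinct canonical cliques $L_i$ and pairwise disjoint sets $P_i\subset L_i$ such that
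$$
\bigg\|G(A,B)-\sum_iJ(A\cap P_i,B\cap P_i)\bigg\|\le6m^{-c}q.
$$
In particular, if $A$ induces a subgraph of average degree $d$, then some canonical clique contains at least $d-6m^{-c}q$ vertices of $A$.
\end{theorem}
\begin{proof}
Put $K=m^c$. If $K<2$, then $\|G(A,B)\|\le K\sqrt Q\le4\sqrt Q/K$, and both norm bounds hold with no sets $P_i$. Otherwise take the sets $P_i$ of Theorem~\ref{main}. The adjacency matrix is the average of the matrices $M_\psi$ over the $m$ characters with $\psi^m$ trivial. For an exceptional character, the difference in Theorem~\ref{main} still has entries of modulus at most $1$, and so has norm at most $K\sqrt Q$. Hence
$$
\bigg\|G(A,B)-\sum_iG(A\cap P_i,B\cap P_i)\bigg\|\le\frac{\sqrt Q}K+\frac{K^{C+1}\sqrt Q}m=\frac{2\sqrt Q}K.
$$
This proves (1).

In (2), the neighbours of a vertex lie on the $(q+1)/m$ canonical cliques through it. So a circle induces a subgraph of maximum degree at most $(q+1)/m$, and a line which is not a canonical clique induces no edges. On a canonical clique, the blocks of $G$ and $J$ differ by a matrix of norm at most $1$. We discard the blocks of the first two kinds and replace $G$ by $J$ in the others. This changes the block diagonal sum by at most $(q+1)/m\le2m^{-c}q$ in norm. For the last assertion, note that $d\le\|G(A,A)\|$.
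\end{proof}

\subsection{Eigenfunctions of small support}

For $m\mid(q+1)$, the non-principal eigenvalues of $\GP(q^2,m)$ are $-\frac{q+1}m$ and $\theta=q-\frac{q+1}m$. The least size of the support of an eigenfunction for the first was found in \cite{GSY}. For the second, every eigenfunction of small support is essentially built from canonical cliques.

\begin{corollary}
Let $m\mid(q+1)$, and let $f$ be a real $\theta$-eigenfunction of $\GP(q^2,m)$ with $\|f\|=1$ and at most $m^cq$ non-zero values. Then $f$ is within distance $O(m^{-c/2})$ of a linear combination of the characteristic functions of at most $2m^c$ canonical cliques.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{dense}(2) with $A=B$ equal to the support of $f$. For the non-empty sets $A_i=A\cap P_i$, put $u_i=1_{A_i}/\sqrt{|A_i|}$ and $a_i=\langle f,u_i\rangle$. Let $\eta=8m^{-c}$. The identity $\langle G(A,A)f,f\rangle=\theta$ gives $\sum_ia_i^2|A_i|/q\ge1-\eta$. As the $u_i$ are orthonormal,
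$$
\Big\|f-\sum_ia_iu_i\Big\|^2\le\eta,\qquad\sum_ia_i^2\Big(1-\frac{|A_i|}q\Big)\le\eta.
$$
The terms with $|A_i|<q/2$ have total squared norm at most $2\eta$, and at most $2m^c$ other terms remain. In those we replace $1_{A_i}$ by $1_{L_i}$. Two lines share at most one point, so the squared norm of this change is at most $2\eta+4m^c/q=O(m^{-c})$.
\end{proof}

\subsection{Products of differences}

Write $X^k$ for the set of products of $k$ elements of $X$. Hart, Iosevich and Solymosi \cite{HIS} proved that $(A-A)^k=\F_Q$ once $|A|$ exceeds a constant multiple of $Q^{1/2+1/(2k)}$. Balog \cite{Ba} obtained exponents which approach $1/2$ exponentially in $k$. We show that a fixed number of factors is enough down to the exact threshold set by the subfield.

\begin{theorem}\label{products}
There is an absolute constant $k$ such that $(A-A)^k=\F_Q$ for every prime power $Q$ and every $A\subset\F_Q$ with $|A|>\sqrt Q$.
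\end{theorem}
\begin{proof}
We may assume that $|A|=\lfloor\sqrt Q\rfloor+1$. Put $\Delta=(A-A)\setminus\{0\}$. For $u\ne0$, the map $(a,b)\mapsto a+ub$ is not injective on $A\times A$, so $\Delta/\Delta=\F_Q^*$. Thus no power of $\Delta$ lies in a coset of a proper subgroup. Kneser's theorem then gives $|\Delta^{ij}|\ge\min\{Q-1,\,i|\Delta^j|/2\}$. It is therefore enough to show, for large $Q$, that $|\Delta^j|\gg Q$ for some bounded $j$.

For disjoint non-empty $A',A''\subset A$, put $\mu(\psi)=S_\psi(A',A'')/(|A'||A''|)$. Orthogonality and the Cauchy-Schwarz inequality give
\begin{equation}\label{supp}
|\Delta^j|\ge\frac{Q-1}{\sum_\psi|\mu(\psi)|^{2j}}.
\end{equation}

Suppose first that every Baer subline contains fewer than $Q^{0.45}$ points of $A$. Split $A$ into nearly equal parts $A',A''$. By Proposition~\ref{generic}, for each $K\ge2$ at most $K^{C_1}$ characters have $|\mu(\psi)|>3/K$. Summing over $K=2,4,8,\ldots$ shows that the denominator in \eqref{supp} is bounded for a fixed $j$ with $2j\ge C_1+1$.

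Now let $Q=q^2$ and let $L$ be a Baer subline with $|A\cap L|\ge q^{0.9}$. If $|A\setminus L|\ge q/2$, take $A'=A\cap L$ and $A''=A\setminus L$. Corollary~\ref{off} gives $\mu(\psi)=O(q^{-1/5})$ for all non-trivial $\psi$, and $j=6$ works in \eqref{supp}.

Finally, suppose that $|A\cap L|>q/2$. If $L$ is a circle, it meets each of its non-trivial translates in at most two points, so $|\Delta|\gg q^2$. If $L$ is a line, then some point of $A$ lies outside it, because $|A|>q$. Hence $\Delta$ contains a dilate of $w+V$, where $w\notin\F_q$ and $V\subset\F_q$ has more than $q/2$ elements. The product $(w+v)(w+v')$ determines $v+v'$ and $vv'$, so $|\Delta^2|\ge|V|^2/2\gg q^2$.
\end{proof}

\end{document}
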